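# Exactly damage-tolerant topological mechanical neural networks with globally convergent in situ backpropagation learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological mechanical neural networks (TMNNs) classify data by the direction of a pseudospin wave and learn through in situ backpropagation. The existing design is sensitive to damage along its interface, and its training has no performance guarantee. Here we construct a passive, reciprocal TMNN with proofs of both robustness and learning. With $d$ features, pruning any one bond outside a set of $35d+4$ leaves the output exactly unchanged, even if that bond carries the edge wave. The order $d$ is optimal. From a random start, $T$ steps of in situ backpropagation bring the average expected loss within $O(\sqrt{d/T})$ of the global optimum. Below a percolation threshold of about 11%, a large randomly pruned network can be retrained with exactly the learning statistics of an intact one. Frequency-division multiplexing gives any number of tasks without crosstalk, or an arbitrary quadratic classifier. All results are analytical.

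## 1 Introduction

The energy cost of digital machine learning has drawn interest to physical neural networks, in which a material performs the computation. Their parameters can be trained from local measurements, by Equilibrium Propagation [1] or by in situ backpropagation [2,3]. Since the model is stored in the material, useful hardware must also keep working when parts of that material fail.

Topology is a natural source of such tolerance. Li and Mao [4] introduced TMNNs, which use a mechanical quantum spin Hall effect to send two classes of data in opposite directions along an interface. They derived a local gradient rule for harmonic waves, and they simulated training, single-bond pruning and three tasks in parallel. Most bonds could be removed with little effect. Removing interfacial bonds, however, mixed the pseudospins and lowered the accuracy, and parallel tasks competed for the same springs.

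Later work has greatly widened the set of systems in which gradients can be measured. It now includes damped networks in the time domain [5] and classes of nonlinear and nonreciprocal systems [6]. An exact gradient does not by itself ensure that training finds a good classifier. Convergence has been analysed for static linear circuits [7,8], and recovery of a wave network from damage has been shown in examples [9]. We know of no proof of damage tolerance or of global convergence for a TMNN.

Our construction draws on known wave physics. Süsstrunk and Huber used springs and levers to build a lattice that conserves circular polarization [10]. A kagome lattice with flux has Chern bands [11], and a three-site ring with flux can act as a circulator [12]. Honeycomb networks of circulators carry very robust edge waves [13], and a single lossless one-way channel transmits perfectly [14]. We claim none of these ingredients as new.

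In this work, we combine them into a finite TMNN whose classifier is known in closed form, with or without damage. The gradient rule of Ref. [4] applies unchanged, and we prove that it trains this network to the global optimum. We then establish exact tolerance to pruning, a matching lower bound on the number of sensitive bonds, and a threshold for random damage. Finally, we remove the competition between parallel tasks and realize every decision rule available to the networks of Ref. [4].

## 2 Results

### 2.1 Untrained TMNNs with conserved pseudospin

We use the time dependence $e^{i\omega t}$. The displacement obeys $AU=F$, where $A=D-\omega^2M+i\omega\Gamma$ is symmetric and $D$, $M$, $\Gamma$ are the stiffness, mass and damping matrices.

We first explain why central-force springs cannot give exact protection. Consider a lossless network ending in two scalar ports $L$ and $R$, with $\omega\Gamma=e_Le_L^T+e_Re_R^T$. Put $G=A^{-1}$ and $U^p=Ge_p$. The scattering matrix is $S_{pq}=\delta_{pq}-2iG_{pq}$. The identity $\bar G-G=2i\omega G\Gamma\bar G$ gives $\bar U^L=\bar S_{LL}U^L+\bar S_{RL}U^R$.

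If transmission is perfect, a spring with real compatibility vector $v$ therefore has elongations $E^p=v^TU^p$ with $|E^L|=|E^R|$. Changing its stiffness by $\delta k$ gives, by the Sherman–Morrison formula,

$$
\Delta S_{pq}=\frac{2i\,\delta k\,E^pE^q}{1+\delta k\,v^TGv},\qquad\text{so}\qquad |\Delta S_{LL}|=|\Delta S_{RL}|. \tag{1}
$$

Any single spring that the wave stretches will thus reflect the wave when pruned. We therefore use bonds that act on two components at once.

Our TMNN is a kagome lattice, whose triangles sit at the vertices of a honeycomb lattice and whose nodes sit on its edges. We take a triangular patch with $W\ge6$ hexagons along each side and a horizontal bottom. A node that belongs to only one triangle is a *tip*. Each side has $W$ tips, and three more tips at the corners are left free.

Number the corners of each triangle clockwise. The bond from corner $j$ to corner $j+1$ has energy

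$$
\tfrac{k}{2}\,\lvert u_{j+1}-Ru_j\rvert^2, \tag{2}
$$

where $u_j\in\mathbb R^2$ and $R$ is the rotation by $\pi/4$. This is a pair of springs acting through levers, of the kind used in Ref. [10]. Pruning removes the whole bond. Each triangle contributes a mass $m/2$ to each of its corners.

The circular polarizations $e_\pm=(1,\mp i)^T/\sqrt2$ satisfy $Re_\pm=e^{\pm i\pi/4}e_\pm$. Hence $A=A_+\oplus A_-$ with $A_-=A_+^T$, for all bond stiffnesses and masses. Pseudospin is conserved under both training and pruning.

Choose units with $k=\sqrt2$, and drive at $m\omega^2=4\sqrt2-2$. Let $P$ be the cyclic shift, $(Pu)_{j+1}=u_j$. The dynamic stiffness of one triangle in the $+$ sector is then

$$
h=1-(1+i)P-(1-i)P^2 . \tag{3}
$$

For the forces $f=hu$ applied to the triangle, define incoming and outgoing amplitudes $a=(u-if)/2$ and $b=(u+if)/2$. Using $P^3=1$, both $1+ih$ and $-iP^2(1-ih)$ equal $(1+i)+(1-i)P-(1+i)P^2$. Therefore

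$$
b=(1+ih)(1-ih)^{-1}a=-iP^{-1}a . \tag{4}
$$

At an unforced shared node, continuity and force balance say exactly that the outgoing amplitude of each triangle is the incoming amplitude of the other. We call each such directed amplitude a *link*. By Eq. (4), a $+$ wave turns right at every triangle, so it follows one face of the honeycomb.

Around a hexagon the wave acquires the factor $(-i)^6=-1$, so it vanishes there unless a source is present. Along the boundary it runs counterclockwise, which is rightwards on the bottom side. The $-$ sector has the transposed scattering matrices and runs the opposite way with the same phases.

The same argument shows that the infinite lattice has no Bloch wave at this frequency. At zero wave vector its matrix $2h$ has eigenvalues $-2$ and $4\pm2\sqrt3$, so one band lies below. Each sector is thus in the lowest gap of the model of Ref. [11], and the two sectors have opposite Chern numbers $\pm1$.

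At a tip with an added dynamic stiffness $V$ and a force $F$, the balance $f+Vu=F$ becomes

$$
a=\frac{(1+iV)\,b-iF}{1-iV}. \tag{5}
$$

Every tip on the two slanted sides is a *detector*. It carries an isotropic dashpot $\eta$ with $\omega\eta=1$, so that $V=i$ and the arriving wave is fully absorbed. Every bottom tip carries an extra mass $2/\omega^2$ and an isotropic anchor bond of stiffness $2+V\in[1,3]$. It shifts the phase by $2\arctan V$, and $V=0$ when it is idle.

Let $I_R$ and $I_L$ be the sums of $\omega\eta|U_j|^2$ over the right and left detectors. The class is the sign of the score $s=I_R-I_L$. As in Ref. [4], this tests whether $I_R/(I_R+I_L)$ exceeds $1/2$.

For features $x\in\mathbb R^d$, one of which may be the constant 1, we select $5d+1$ *working tips* on the bottom side. The leftmost is a reference, and the others form $d$ successive groups of five. In group $n$ we set

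$$
V=(\tau_n,\ \tau_n,\ 0,\ -\tau_n,\ -\tau_n),\qquad \tau_n=\tan(\theta_n/4),\qquad \theta_n\in(-\pi,\pi]. \tag{6}
$$

The first pair adds the phase $\theta_n$ and the last pair removes it. The phase from the reference to the middle tip of group $n$ is therefore $\varphi_n=\theta_n+\chi_n$, where $\chi_n$ does not depend on $\theta$.

We apply the horizontal force $\sqrt2\,x_n$ at that middle tip and $-\sqrt2\,i\rho/4$ at the reference, with $\rho$ real. Both sectors are driven equally, since $\sqrt2(1,0)^T=e_++e_-$. Adding the waves emitted according to Eq. (5) gives

$$
s=\Big|-\tfrac{i\rho}{4}+\sum_n x_ne^{-i\varphi_n}\Big|^2-\Big|-\tfrac{i\rho}{4}+\sum_n x_ne^{i\varphi_n}\Big|^2=\rho\,w\cdot x,\qquad w_n=\sin(\theta_n+\chi_n). \tag{7}
$$

We take $\rho=1$ until Section 2.5. The weights fill the cube $[-1,1]^d$ whatever the offsets $\chi_n$ are, so the network realizes every linear classifier.

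### 2.2 In situ backpropagation with conserved pseudospin

Write $s=U^\dagger\Sigma U$, where $\Sigma$ is diagonal with entries $\pm\omega\eta$ on the two sets of detectors. Let $\ell(s,y)$ be the loss for a sample with label $y$. Following Ref. [4], a second experiment applies forces at the detectors,

$$
AU_{\rm adj}=-\partial_s\ell\;\Sigma\bar U . \tag{8}
$$

Since $A$ is symmetric and $A\,\delta U=-\delta A\,U$ to first order, we have $\delta\ell=2\,\mathrm{Re}(U_{\rm adj}^T\,\delta A\,U)$. Equation (6) then gives

$$
\frac{\partial\ell}{\partial\theta_n}=\frac{1+\tau_n^2}{2}\sum_{j}\pm\,\mathrm{Re}\big(U_{{\rm adj},j}^TU_j\big),\qquad
\theta_n\leftarrow\theta_n-\alpha\frac{\partial\ell}{\partial\theta_n}\pmod{2\pi}. \tag{9}
$$

The sum runs over the four tuned anchors of group $n$, with the signs in Eq. (6). The update needs two experiments and only measurements within the group. It does not require knowledge of $\chi_n$.

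### 2.3 Training TMNNs to the global optimum

Let one sample be drawn independently at each step, from a training set or from a population. Assume that $\ell$ is convex in $s$ and that $|\partial_s\ell|\,\|x\|\le B$. The logistic and hinge losses on bounded data qualify, with a subgradient used at a kink. Put $\mathcal L(w)=\mathbb E\,\ell(w\cdot x,y)$.

*If the initial angles are independent and uniform, $T\ge7d$, and $\alpha=\sqrt{d/T}/(2B)$, then the weights $w^1,\dots,w^T$ produced by Eq. (9) satisfy*

$$
\frac1T\sum_{t=1}^T\mathbb E\,\mathcal L(w^t)-\min_{w\in[-1,1]^d}\mathcal L(w)\ \le\ 6B\sqrt{\frac dT}. \tag{10}
$$

The loss is not convex in the physical parameters. To prove Eq. (10), we use the idea that gradient descent in suitable coordinates imitates mirror descent [15].

Let $g=\partial_s\ell\;x$ and $\epsilon=\alpha g_n$, so that $|\epsilon|\le1/5$. Suppressing the index $n$, one step sends $\varphi$ to $\varphi-\epsilon\cos\varphi$. By Taylor's theorem, the new weight obeys

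$$|w'-w+\epsilon(1-w^2)|\le\epsilon^2(1-w^2)/2.$$

For $\sigma=\pm1$, it follows that

$$
\frac{1+\sigma w'}{1+\sigma w}\ge1-z,\qquad z=(1-\sigma w)\Big(\sigma\epsilon+\frac{\epsilon^2}{2}\Big),\qquad |z|\le2.2|\epsilon|<\tfrac12 .
$$

In particular, a weight that starts in $(-1,1)$ stays there. Since $\ln(1-z)\ge-z-z^2$ for $|z|\le1/2$,

$$
\ln\frac{1+\sigma w'}{1+\sigma w}\ \ge\ -\epsilon(\sigma-w)-6\epsilon^2 . \tag{11}
$$

For a minimizer $w^*$, define the nonnegative potential

$$
\Phi(w)=-\sum_n\sum_{\sigma=\pm1}\frac{1+\sigma w_n^*}{2}\,\ln\frac{1+\sigma w_n}{2}.
$$

Weighting Eq. (11) by $(1+\sigma w_n^*)/2$ and summing gives

$$
\Phi(w^{t+1})-\Phi(w^t)\le-\alpha\,g^t\cdot(w^t-w^*)+6\alpha^2B^2 . \tag{12}
$$

By convexity, $\mathbb E[g^t\cdot(w^t-w^*)]\ge\mathbb E\,\mathcal L(w^t)-\mathcal L(w^*)$. The average of $\ln[(1\pm\sin\varphi)/2]$ over a period is $-2\ln2$, so $\mathbb E\,\Phi(w^1)=2d\ln2$. Summing Eq. (12) over $t$ bounds the left side of Eq. (10) by

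$$
\frac{2d\ln2}{\alpha T}+6\alpha B^2=(4\ln2+3)\,B\sqrt{d/T}<6B\sqrt{d/T}.
$$

This completes the proof. The bound is independent of the lattice size, and its order is the minimax order for stochastic convex optimization over a cube [16].

As an example, suppose that $y=\pm1$, $\|x\|\le x_{\max}$, and some $w^*$ in the cube has margin $y\,w^*\cdot x\ge\gamma>0$. The loss $\max(0,1-ys/\gamma)$ bounds the classification error and has minimum zero. The expected error rate of a randomly chosen iterate is then at most $6(x_{\max}/\gamma)\sqrt{d/T}$.

### 2.4 Exact robustness of TMNNs as classifiers

Call a triangle *damaged* if $h$ is replaced by any other Hermitian matrix, with its transpose in the $-$ sector. This covers pruned bonds and arbitrary changes of bond stiffness, twist angle or mass. Anchors may also be pruned. Two damaged triangles are adjacent if they lie on a common hexagon, and the connected components are called *clusters*.

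Mark the working tips and one detector on each slanted side. The marked tips cut the boundary into arcs. We call the damage *admissible* if the two detectors can be chosen so that:

1. the triangles and anchors at the marked tips are intact;
2. no cluster contains boundary triangles from two different arcs.

The *computing zone* consists of the boundary triangles and anchors from the first working tip to the last.

*Under any admissible damage, Eq. (7) holds exactly. Only the offsets $\chi_n$ can change, and they do not change if the computing zone is intact.*

To see this, assign to each arc its own links and the links of all hexagons touched by clusters that meet the arc. All damaged triangles on a hexagon belong to one cluster, so by condition 2 these blocks are disjoint. An intact triangle connects only links of the same face, and all six links of a damaged triangle in such a cluster lie in one block. Each block therefore has one entrance and one exit. The remaining links are decoupled and undriven.

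Energy conservation now determines the response, as detailed in Methods. A block without detectors multiplies the wave by a phase, which is the same for both pseudospins. A block with no input has no output, and its detectors are at rest.

The marked detectors emit nothing. Hence no $+$ wave enters the computing zone from the left, and none reaches a left detector. The $+$ wave leaving the zone is absorbed entirely by right detectors, at or before the marked one. The reverse holds for the $-$ wave. Between working tips, damage contributes only phases that are independent of $\theta$, and it contributes none if the zone is intact. This proves the statement.

We first apply it to the pruning test of Ref. [4], in which $\beta$ is the relative accuracy lost when one bond is removed. With consecutive working tips, the zone has $10d+1$ triangles and $5d+1$ anchors. Pruning one bond elsewhere is always admissible. Thus *$\beta=0$ on every dataset for all but at most $35d+4$ bonds, whatever the lattice size.* The protected bonds include all those that carry the wave from the zone to the detectors.

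No linear network can improve on the order $d$ at generic settings. Suppose its trainable stiffnesses range over an open box, and its scores include an open subset of a $d$-dimensional space of classifiers. The coefficients of the score are rational in the stiffnesses. They must depend on at least $d$ of them, since a smooth image of fewer variables has zero $d$-dimensional volume.

For each such stiffness $k_i$ and almost all values of the others, the score is a nonconstant rational function of $k_i$. It therefore equals the score of the network with bond $i$ pruned for only finitely many $k_i$. By Fubini's theorem, *at almost every setting, at least $d$ bonds change the score when pruned.*

Damage inside the zone can be repaired by learning. Uniform angles $\theta_n$ give uniform phases $\varphi_n$ for any offsets, and the update of $\varphi$ depends only on $\varphi$ and the sample. Hence *after admissible damage and a random restart, the whole sequence $w^1,w^2,\dots$ has the same probability law as in the intact network.* In particular, Eq. (10) still holds.

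We next prune every bond independently with probability $p$. Let $q_c$ be the site percolation threshold of the graph that joins honeycomb vertices sharing a hexagon, and set

$$
p_*=1-(1-q_c)^{1/3}. \tag{13}
$$

This graph has degree 12, so counting paths gives $q_c\ge1/11$ and $p_*>0.03$. It is the matching graph of the honeycomb lattice, so $1-q_c$ is the honeycomb site threshold [17]. The published numerical value $0.697$ [18] gives $p_*\approx0.113$.

*For every $p<p_*$ there are constants $c,C>0$ such that, for $d\le cW$:*

*(i) With probability at least $1-Ce^{-c\sqrt W}$, the working tips can be chosen so that the damage is admissible. Retraining then behaves exactly as in the intact network.*

*(ii) If a given computing zone in the middle third of the bottom side is spared, the trained score is exactly unchanged, without retraining, with probability at least $1-Ce^{-cd}-Ce^{-c\sqrt W}$.*

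The proof is in Methods. In (i), no bond is exempt from pruning, and the working tips are chosen from the list of broken bonds. Methods also shows that small detuning and fabrication errors turn exact protection into protection that is exponential in the distance from the zone, away from resonances.

### 2.5 Parallel and quadratic classification in TMNNs

To work at $N$ frequencies, replace each mass $m/2$ by a mass $m_0$ containing $N-1$ isotropic resonators, with masses $m_j$ and distinct frequencies $\nu_j$. The term $m\omega^2/2$ becomes

$$
\mu(\omega)=\omega^2\Big(m_0+\sum_{j=1}^{N-1}\frac{m_j\nu_j^2}{\nu_j^2-\omega^2}\Big). \tag{14}
$$

This function increases from $0$ to $+\infty$ below the first pole, and from $-\infty$ to $+\infty$ on each later interval. It therefore equals $2\sqrt2-1$ at exactly $N$ frequencies $\omega_1,\dots,\omega_N$, and Eq. (4) holds at each.

We give the detectors the coefficients $\eta=1/\omega_1,\dots,1/\omega_N$ in rotation, taking $W\ge N$. The argument of Section 2.4 applies at each frequency when the two marked detectors are matched to it. We also replace each bottom anchor and its extra mass by a passive attachment whose values $V(\omega_1),\dots,V(\omega_N)$ are set independently by $N$ springs (Methods). The score at frequency $\omega_j$ is then

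$$
s_j=\rho_j\sum_n x^{(j)}_n\sin(\theta_{jn}+\chi_{jn}). \tag{15}
$$

Each task depends only on its own angles. Consequently, *each of the $N$ tasks follows exactly the training process that it would follow alone, and each satisfies Eq. (10).* The cost is $O(N)$ components per node and $O(N^2)$ per bottom tip.

The frequencies can also serve a single task. Take $N=d$ and $x_1=1$, send the same features at every frequency, and choose $\rho_j=x_j$. Then

$$
s=\sum_js_j=\sum_{j,n}w_{jn}\,x_jx_n,\qquad w_{jn}\in[-1,1]. \tag{16}
$$

Up to a positive factor, this is an arbitrary quadratic polynomial in $x_2,\dots,x_d$. It is linear in the weights, so Eq. (10) holds with $d^2$ weights and features $x_jx_n$.

In any linear network, a difference of output intensities is a quadratic form in the real and imaginary parts of the input forces. Taking these as features, *Eq. (16) contains every decision rule of every force-driven linear network with intensity readout.* This includes the networks of Ref. [4] under all three of their encodings.

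## 3 Conclusion

We have constructed a TMNN that has the smallest possible order of sensitive bonds and learns to the global optimum by a local two-step rule. It keeps this ability under a finite density of random damage. It also runs any number of tasks without crosstalk and realizes all quadratic decision boundaries.

These guarantees rely on changes to the design of Ref. [4]. We use twisted bonds, absorbing detectors, a reference force and a loss that is convex in the score. Equation (1) shows that some change to the bonds is unavoidable.

Several limitations remain. The exact statements assume a lossless lattice at its design frequencies, and we have not proved convergence away from that point. Breaking only one of the two springs in a boundary bond mixes the pseudospins and is not covered. We report no simulations or experiments. Extending the guarantees to distributed damping and nonlinear bonds is a natural next step.

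## Methods

### Transmission through a damaged arc

Let $\psi$ list the internal links of a block. Its equations have the form

$$
\begin{pmatrix}a_{\rm out}\\ \psi\end{pmatrix}=K\begin{pmatrix}a_{\rm in}\\ \psi\end{pmatrix},\qquad K=\begin{pmatrix}K_{11}&K_{12}\\K_{21}&K_{22}\end{pmatrix}.
$$

Up to permutations of rows and columns, $K$ is a direct sum of unitary matrices and the tip factors of Eq. (5). Hence $\|K\|\le1$.

If $K_{22}^\dagger v=v$, then $\|K^\dagger(0,v)\|\le\|v\|$ forces $K_{21}^\dagger v=0$. So $(1-K_{22})\psi=K_{21}a_{\rm in}$ is solvable, even if the damage traps a mode at the driving frequency. Every solution satisfies

$$
|a_{\rm in}|^2=|a_{\rm out}|^2+\sum_{\text{detectors in block}}\omega\eta|u|^2 .
$$

Applied to the difference of two solutions, this shows that the output and detector amplitudes are unique. Without detectors, the transmission has modulus one.

The $-$ sector has the matrix $K^T$. If $(1-K_{22})\psi=K_{21}$ and $(1-K_{22}^T)\psi'=K_{12}^T$, then

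$$K_{12}\psi=\psi'^T(1-K_{22})\psi=K_{21}^T\psi'.$$

The two transmissions are therefore equal.

Trapped modes also leave the learning rule valid. A null vector of $A^\dagger$ vanishes at the detectors, as the imaginary part of $v^\dagger Av=0$ shows. Thus Eq. (8) is solvable. For two settings, the exact identity $A(U'-U)=-(A'-A)U'$ gives Eq. (9) without inverting $A$, because the amplitudes at working tips and detectors vary smoothly with the anchor stiffnesses.

### Random pruning

Triangles are damaged independently with probability $q=1-(1-p)^3<q_c$. In subcritical percolation on a periodic lattice, the cluster of a given site has diameter at least $r$ with probability at most $Ce^{-cr}$ [19,20]. We measure lengths in honeycomb edges, take $W$ large and put $\lambda=\sqrt W$. Except with probability $Ce^{-c\lambda}$, every cluster in the sample has diameter at most $\lambda$.

Call a tip in the middle third of a side *clear* if its triangle and any anchor are intact, and no cluster of diameter at most $\lambda$ contains boundary triangles of that side both before and after it. A tip is clear if the following two events occur:

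- Its anchor, if it has one, and all triangles within distance $r_0$ of its triangle are intact.
- Each boundary triangle of that side at a distance $r>r_0$ is intact or lies in a cluster of diameter less than $r/2$.

There are boundedly many such triangles per unit distance. A union bound therefore gives the second event probability at least $1/2$ for a large fixed $r_0$. Both events are decreasing in the damage. By Harris's inequality [21], each tip is clear with probability at least some $\kappa_0>0$ independent of $W$.

Whether a tip is clear depends only on bonds within distance $3\lambda$. Split the tips of each middle third into $O(\lambda)$ residue classes, each containing at least $c\lambda$ tips spaced more than $6\lambda$ apart. Within a class the events are independent. By Hoeffding's inequality, a fraction at least $\kappa_0/2$ of every class is clear, except with probability $Ce^{-c\lambda}$.

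Mark $5d+1$ clear bottom tips and one clear detector on each slanted side. Suppose that two boundary triangles of one cluster lie on different arcs. They are joined by a boundary path of length $O(\lambda)$, which must pass a marked tip. That tip is in a middle third, so the path stays on one side of the sample. This contradicts the tip being clear, and proves (i).

For (ii), mark the given working tips and two clear detectors. By the same reasoning, a cluster that meets two arcs must straddle a working tip. Since the zone is intact, it straddles the whole zone. It then contains a bottom triangle at a distance $r\ge5d$ to the left of the last working tip, and its diameter is at least $r/2$. Summing over these triangles bounds the probability by $Ce^{-cd}$.

### Detuning and fabrication errors

Let each triangle have a pseudospin-conserving Hermitian error of norm at most $\varepsilon_0$. Allow errors of the same size in the tip stiffnesses and dashpots, so that a shift of $\omega$ is included. Centre the zone on the bottom side, at horizontal distance at least $\Delta$ from the bottom corners and from every pruned bond. Let $\Lambda\ge1$ bound $\|A^{-1}\|$ for the pruned network and for the two networks pruned on one side only.

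*There are constants $\varepsilon_0,C>0$, independent of $W$ and $d$, such that pruning changes the score by at most $C(\xi+\xi^2)\|F\|^2$, where $\xi=\Lambda^2e^{-\Delta}$.*

We use exponential weights, as in Ref. [22], and treat the $+$ sector. Let $(X,Y)$ be the coordinates of a node. In the ideal network, the response to a unit force is uniformly bounded. It vanishes except within a bounded distance of the force, or along the bottom side to the right of a force near that side.

For either $\phi=X$ or $\phi=X-Y$, the matrix $e^{-\phi}A_+^{-1}e^{\phi}$ therefore has bounded absolute row and column sums, and hence bounded norm. The errors have finite range, so their weighted norm is $O(\varepsilon_0)$. For small $\varepsilon_0$, a Neumann series gives

$$
\|e^{-\phi}G_0\,e^{\phi}\|\le C, \tag{17}
$$

where $G_0$ is the response of the imperfect, unpruned network.

Let $J_L$ and $J_R$ be the bounded changes of $A_+$ caused by pruning on the left and right. Let $G_1$ be the response with $J_R$ alone, and $G$ the response with both. Then

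$$
G_1F=G_0F-G_0J_RG_1F,\qquad GF=G_1F-GJ_LG_1F .
$$

By Eq. (17) with $\phi=X$, the term $G_0J_RG_1F$ has norm at most $C\Lambda e^{-\Delta}\|F\|$ on the zone, the left damage and the left detectors. The term $G_0F$ has norm at most $Ce^{-\Delta}\|F\|$ on the left damage, using $\phi=X$, and on the left detectors, using $\phi=X-Y$.

Hence $GF-G_0F$ on the zone, and both fields on the left detectors, have norm at most $C\xi\|F\|$. By energy balance, this sector contributes $\mathrm{Im}(U^\dagger F)-2I_L$ to the score, and the bound follows. The $-$ sector is treated with left and right exchanged.

### Frequency-selective attachments

Join a bottom tip to $N$ auxiliary masses by isotropic springs of stiffness $\kappa=2/N$. Auxiliary mass $j$ has a trainable anchor $k_j$. For each $l\ne j$, it also carries a classical undamped vibration absorber [23] tuned to $\omega_l$.

At $\omega_l$, the equation of motion of that absorber forces mass $j$ to be at rest. Branch $j$ then adds only the constant stiffness $\kappa$. At $\omega_j$, eliminating mass $j$ gives

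$$
V(\omega_j)=2-\frac{\kappa^2}{\kappa+k_j-\mu_j},
$$

where $\mu_j$ is $\omega_j^2$ times the dynamic mass of auxiliary mass $j$ with its absorbers. Choose that mass large enough that $\mu_j>\kappa$. As the denominator runs over $[\kappa^2/3,\kappa^2]$, the stiffness $k_j$ stays positive and $V(\omega_j)$ covers $[-1,1]$.

The enlarged network is reciprocal and conserves pseudospin. Equation (9) therefore holds with the displacements of the auxiliary masses, each term multiplied by the known factor $dk_j/dV$.
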